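\documentclass[prl,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Detecting the superfluid transition of strongly-interacting lattice fermions from unlabelled time-of-flight images with proven error bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that unlabelled time-of-flight images of fermions determine the pair condensate and its onset, without training and without a rapid ramp. For the three-dimensional Hubbard model on $V$ sites, at any interaction strength and non-zero temperature, an explicit quadratic function of the two spin images has the condensate number as its mean, up to $O(\ln^3V)$ pairs. Its histogram reproduces the full probability distribution of the condensate number up to $O(\sqrt V\ln^3V)$ pairs, including at the critical point. For a balanced attractive gas in any trap, the signal is extensive if and only if there is off-diagonal long-range order. The transition can therefore be located with a number of images that does not grow with system size. The results are analytical and hold at fixed lattice spacing.
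\end{abstract}
\maketitle

Below a critical temperature $T_\mathrm{C}$, attractive fermions condense in pairs. Throughout the crossover from a Bardeen-Cooper-Schrieffer (BCS) superfluid to a Bose-Einstein condensate (BEC) of dimers, the ordered phase is characterised by an extensive eigenvalue of the two-body density matrix \cite{yang}. This off-diagonal long-range order leaves no peak in the mean momentum distribution of the atoms, which is smooth at every non-zero temperature \cite{hastings}. Near unitarity, $T_\mathrm{C}$ is computed mainly by diagrammatic approximations or by Monte-Carlo simulations of regularised models \cite{burovski,bulgac}.

Experiments have inferred the transition from thermodynamics \cite{ku}, from a rapid ramp onto molecules \cite{regal}, and from a neural network trained on rapid-ramp labels \cite{link}. Eberz \emph{et al.} \cite{eberz} removed the labels from the training. They compressed time-of-flight images with an autoencoder and located $T_\mathrm{C}$ at a bend in the latent space. However, the bend is fitted in a range chosen around the supervised result, and its identification with $T_\mathrm{C}$ rests on agreement with other methods. A provable unsupervised detection of long-range order has since been given \cite{paul}, but it requires randomised local measurements. Interferometers \cite{malas} and phase-space microscopes \cite{psm} also require additional operations on the gas.

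A route that uses only the images is the correlation between opposite momenta. It was proposed in Ref.~\cite{altman}, developed in Ref.~\cite{lamacraft}, and observed in a mesoscopic gas \cite{holten}. The underlying correlation function also serves to define condensate fractions in numerical work \cite{astra,lou}, and it enters the signal of Ref.~\cite{malas}. Its relation to the condensate is obtained there from approximate states or from an assumed asymptotic form of the density matrix. The relation is false for general states. On a periodic lattice, dephasing a superfluid in the basis of momentum occupations leaves all images unchanged, yet no eigenvalue of the two-body density matrix then exceeds one.

In this work, we prove the relation for thermal states, with error bounds, and extend it from averages to single shots. We show that the images yield the entire distribution of the condensate number, which has recently been measured across a transition for bosons \cite{allemand}. We then show that they detect precisely the onset of long-range order. Our starting point is the theorem of Hastings that correlations between operators of odd fermion parity decay exponentially at any $T>0$, even in an ordered phase \cite{hastings}. All proofs are given in the Appendix.

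We consider the cube $\Lambda=\{1,\dots,L\}^3$ with $V=L^3$, $L\ge2$, and the Hamiltonian
\begin{align}
H={}&-J\sum_{\langle xy\rangle,\sigma}(c^\dagger_{x\sigma}c_{y\sigma}+\mathrm{h.c.})+U\sum_x n_{x\up}n_{x\dn}\nonumber\\
&+\sum_{x,\sigma}v_\sigma(x)\,n_{x\sigma}.
\end{align}
Here $J>0$, and $v_\sigma$ contains the trap and the chemical potential. Varying $U<0$ realises the lattice BEC-BCS crossover. The gas is in the state $\rho=e^{-H/T}/Z$, and the sites outside $\Lambda$ are empty. We set $\hbar=k_\mathrm{B}=1$, write $|x|=|x_1|+|x_2|+|x_3|$, and define
\begin{equation}
\xi=\max\Big\{1,\frac{48e^2J}{\pi T}\Big\},\quad \alpha=\frac1{28\xi},\quad R=\Big\lceil\frac{\ln V}{\alpha}\Big\rceil .
\end{equation}
The letter $C$ denotes constants that depend only on an upper bound for $J/T$. In particular, they do not depend on $U$, $v_\sigma$ or $V$.

When the interactions and the trap are switched off suddenly, ballistic expansion reveals the quasi-momenta $k_j$ of the atoms. One shot consists of an image of each spin state. The Fourier coefficients of these images,
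\begin{equation}
\tilde n_\sigma(r)=\sum_{j\in\sigma}e^{-ik_j\cdot r}=\sum_{x\in\mathbb Z^3}c^\dagger_{x+r,\sigma}c_{x\sigma},
\end{equation}
commute with each other. We choose a real, even, finitely supported window $w$ that vanishes for $|r|<R$, and compress each shot to the number
\begin{equation}
X=\sum_r w(r)\,\tilde n_\up(r)\,\tilde n_\dn(r).\label{X}
\end{equation}
Nothing is fitted, and no mean image is subtracted.

We compare $X$ with an observable of the trapped gas. Let $P_s(x)=c_{x+s,\dn}c_{x\up}$ annihilate a pair with internal separation $s$, and let $\Lambda_s=\{x\in\Lambda:x+s\in\Lambda\}$. The long-distance coherence of pairs of size at most $\ell$ is
\begin{equation}
X_\ell=\sum_{|s|\le\ell}\ \sum_{x,x'\in\Lambda_s}w(x'-x)\,P_s^\dagger(x')P_s(x).
\end{equation}

\textbf{Theorem 1.} \emph{For all $U$, $v_\sigma$, $T>0$ and $\ell\ge0$,}
\begin{align}
|\langle X-X_\ell\rangle|&\le C\|w\|_1(1+Ve^{-\alpha\ell}),\label{mean}\\
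\langle(X-X_\ell)^2\rangle^{1/2}&\le CV\|w\|_2\nonumber\\
&\quad+C\|w\|_1(\sqrt V+Ve^{-\alpha\ell}).\label{noise}
\end{align}

No decay of pair or density correlations is assumed, so the theorem holds on both sides of the transition and at $T_\mathrm{C}$. For a flat window on $n$ Fourier coefficients with $\|w\|_1=1$, the intensive quantities $X/V$ and $X_R/V$ differ in root mean square by $O(n^{-1/2}+V^{-1/2})$. Thus the detection noise averages out within a single shot.

Next, we use the full window: $w(r)=1/V$ if $|r|\ge R$ and $\max_i|r_i|<L$, and $w(r)=0$ otherwise. The number of pairs at rest is
\begin{equation}
\cN=\sum_{|s|\le R}b_s^\dagger b_s,\qquad b_s=\frac1{\sqrt V}\sum_{x\in\Lambda_s}P_s(x),
\end{equation}
with mean $N_0=\langle\cN\rangle$. This is the usual condensate number. Indeed, if $\langle b_s^\dagger b_s\rangle/V\to|F(s)|^2$ for every $s$, where $F$ is the pair amplitude, then $N_0/V\to\sum_s|F(s)|^2$ by Eq.~\eqref{tail}. In an inhomogeneous trap, $\cN$ counts the component with a uniform centre-of-mass wave function.

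To compare two probability distributions we use the Wasserstein distance $W_2$. It is the smallest root-mean-square difference between two random variables having these distributions.

\textbf{Theorem 2.} \emph{For the full window,}
\begin{gather}
|\langle X\rangle-N_0|\le C\ln^3V,\label{bias}\\
\langle(X-\cN)^2\rangle\le CV,\qquad\langle X^2\rangle\le CV^2.\label{second}
\end{gather}
\emph{Moreover, the distribution of $X$ over shots and the thermal distribution of $\cN$ satisfy}
\begin{equation}
W_2(X,\cN)\le C'\sqrt V\ln^3V,\label{W2}
\end{equation}
\emph{where $C'$ depends also on upper bounds for $|U|/J$ and $|v_\sigma|/J$.}

Equation~\eqref{W2} is not implied by Eq.~\eqref{second} alone, because $X$ and $\cN$ do not commute. It states that a histogram of the values \eqref{X} measures the full counting statistics of the order parameter.

We now connect the signal to the phase transition. Let $\lambda$ be the largest eigenvalue of the two-body density matrix
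\begin{equation}
\gamma(x,y;x',y')=\langle c^\dagger_{x'\up}c^\dagger_{y'\dn}c_{y\dn}c_{x\up}\rangle .
\end{equation}

\textbf{Theorem 3.} \emph{Let $U\le0$ and $v_\up=v_\dn$. For every integer $m\ge0$,}
\begin{align}
N_0&\le(2m+1)^3\lambda+CVe^{-\alpha m}+C\ln^3V,\label{upper}\\
\lambda&\le(2m+1)^3\sqrt{VN_0}+CVe^{-\alpha m/2}+C.\label{lower}
\end{align}
\emph{Hence, along any sequence of such systems with $V\to\infty$ and $J/T$ bounded, $\langle X\rangle/V\to0$ if and only if $\lambda/V\to0$.}

This gives a procedure for locating the transition. Consider such a sequence with fixed $J$ and $U$ and bounded potentials. Call a temperature normal if $\lambda/V\to0$ and superfluid if $\liminf\lambda/V>0$. Take a finite grid of temperatures, each of one of these types, and let $T_*$ be its highest superfluid point. Record $M$ independent shots at each temperature, and let $\hat T_\mathrm{C}$ be the highest temperature at which the average of $X$ exceeds $\delta V$. Then, for every sufficiently small $\delta>0$,
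\begin{equation}
\limsup_{V\to\infty}\ \mathrm{Prob}(\hat T_\mathrm{C}\ne T_*)\le\frac{C}{M\delta^2}.\label{Tc}
\end{equation}
No prior estimate of $T_\mathrm{C}$ is used. At a normal temperature, the probability of a false detection tends to zero even for $M=1$.

The error in Eq.~\eqref{W2} is also small enough to resolve critical fluctuations. Here, and only here, we assume the finite-size scaling expected for the three-dimensional XY class, with $\eta\approx0.038$ and $\nu\approx0.672$ \cite{campostrini}. Precisely, suppose that at fixed $L^{1/\nu}(T-T_\mathrm{C})$ the distribution and second moment of $\cN/L^{2-\eta}$ converge. Then $X/L^{2-\eta}$ has the same limits, because the rescaled error is $O(L^{\eta-1/2}\ln^3L)$. The Binder ratio $\langle X^2\rangle/\langle X\rangle^2$ \cite{binder} therefore has the same scaling function as that of the order parameter. Its crossing for different sizes can be analysed as in a Monte-Carlo simulation, with no threshold $\delta$.

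Theorem 1 tolerates several imperfections. Column integration retains exactly the coefficients with $r_3=0$, and optical blur multiplies $\tilde n_\sigma(r)$ by the transfer function. Both are handled by restricting $w$ to the coefficients that are transmitted and dividing out this function. The theorem then gives the pair coherence in the image plane. It also survives a finite detection efficiency and a switch-off of finite duration, in which case it describes the gas at the end of the switch-off. Theorems 2 and 3, as stated, use three-dimensional momenta resolved on the scale $1/L$.

The results have limits. We obtain no new numerical value of $T_\mathrm{C}$, and we do not prove that $T_\mathrm{C}>0$. The constants are far from optimal, so the bounds establish scaling with size and are not error bars for present clouds. They are not uniform in the continuum limit. Finally, both spin states must be imaged after collisionless expansion, so the theorems neither confirm nor contradict the latent-space analysis of Ref.~\cite{eberz}.

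In conclusion, unlabelled momentum images of a thermal lattice Fermi gas determine the mean and the distribution of its pair condensate number with controlled errors. For a balanced attractive gas, the resulting signal marks the onset of off-diagonal long-range order at every interaction strength. This replaces an empirically identified feature of the images by an order parameter whose meaning is proved.

\section*{APPENDIX}

\subsection*{Decay of fermionic correlations}

The first lemma is the theorem of Hastings \cite{hastings}. We repeat the argument to obtain constants independent of $U$ and $v_\sigma$.

\textbf{Lemma 1.} \emph{Let $A$ and $B$ be odd operators of norm at most one, supported in $\Lambda$ on a set $S$ and on a set at distance $D\ge1$ from $S$. Then $|\langle AB\rangle|\le3|S|e^{-D/\xi}$.}

\emph{Proof.} We use the fermionic Lieb-Robinson bound \cite{nsy} in the form
\begin{equation}
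\|\{A(t),B\}\|\le|S|\sum_{n\ge D}\frac{(48J|t|)^n}{n!}.\label{LR}
\end{equation}
To obtain these constants, remove the on-site terms by passing to the interaction picture and iterate the Heisenberg equation. Order $n$ contains at most $6|S|\,12^{n-1}$ chains of overlapping bonds starting at $S$. Each bond has norm $2J$, so each chain contributes at most $2(4J|t|)^n/n!$. Only chains with $n\ge D$ reach $B$. The same bound holds for time-dependent on-site terms, and for the commutator if one operator is even.

Let $g(t)=\langle\{A(t),B\}\rangle$, so that $g(0)=0$ and $|g|\le2$. For eigenstates with Gibbs weights $p_i,p_j$ and $\omega=E_j-E_i$,
\[
\frac{p_i}{p_i+p_j}=\frac12+T\int_0^\infty\frac{\sin\omega t}{\sinh\pi Tt}\,dt .
\]
Multiplying by $(p_i+p_j)A_{ij}B_{ji}$ and summing gives
\[
\langle AB\rangle=\frac{T}{2i}\int_0^\infty\frac{g(-t)-g(t)}{\sinh\pi Tt}\,dt .
\]
Put $t_0=D/(48e^2J)$ and $u=\pi Tt_0\ge D/\xi$. If $u<1$, the lemma follows from $|\langle AB\rangle|\le1$. Let $u\ge1$. For $t\le t_0$, Eq.~\eqref{LR} and $n!\ge(n/e)^n$ give $|g(\pm t)|\le2|S|(t/t_0)e^{-D}$. This range contributes at most $(2/\pi)|S|e^{-D}$. The range $t>t_0$ contributes at most $(2/\pi)\ln\coth(u/2)\le2e^{-u}$. \hfill$\square$

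Write $f(x)=e^{-\alpha|x|}$ and $K=\sum_{x\in\mathbb Z^3}f(x)$, and note that $K\ge8$. The next lemma takes the place of Wick's theorem in the interacting state.

\textbf{Lemma 2.} \emph{Let $\psi_1,\dots,\psi_{2n}$, with $n\le4$, be creation or annihilation operators at sites $x_1,\dots,x_{2n}\in\mathbb Z^3$. Then}
\begin{equation}
|\langle\psi_1\cdots\psi_{2n}\rangle|\le24\sum_{\text{pairings}}\ \prod_{(ij)}f(x_i-x_j).\label{wick}
\end{equation}
\emph{The sum can be restricted to pairings that join each operator outside $\Lambda$ to its adjoint.}

\emph{Proof.} The empty sites factor out. Their contribution has modulus at most one and vanishes unless the operators outside $\Lambda$ can be paired as stated. We may thus assume that all $x_i\in\Lambda$.

Link two points if their distance is at most $D$. Let $D\ge0$ be the smallest integer for which every connected cluster contains an even number of operators. Pair the operators within these clusters. Each pair has length at most $7D$, so this pairing has weight at least $e^{-28\alpha D}=e^{-D/\xi}$. For $D=0$ this proves the claim. For $D\ge1$, linking only up to distance $D-1$ leaves an odd cluster at distance at least $D$ from all other points. Anticommute its operators to the left and apply Lemma 1 with $|S|\le7$. \hfill$\square$

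\subsection*{Mean and noise of the image statistic}

We prove Theorem 1. Reordering the operators gives the identity
\begin{equation}
\tilde n_\up(r)\tilde n_\dn(r)=\sum_{x,s}P_s^\dagger(x+r)P_s(x).
\end{equation}
The term labelled $(x,s,r)$ involves the four sites $x$, $x+s$, $x+r$ and $x+r+s$. Its three pairings have weights $f(s)^2$, $f(r)^2$ and $f(r+s)f(r-s)\le f(r)^2$. Hence
\begin{equation}
|\langle P_s^\dagger(x+r)P_s(x)\rangle|\le24\,[f(s)^2+2f(r)^2].\label{four}
\end{equation}

On states supported in $\Lambda$, the operator $Y=X-X_\ell$ is the sum of those terms with $x\in\Lambda_s$ for which $|s|>\ell$ or $x+r\notin\Lambda_s$. Terms with $x+r\notin\Lambda_s$ have zero mean. There are $V^2$ choices of $(x,s)$, and $f(r)\le1/V$ on the support of $w$. Therefore
\begin{align}
Q&:=\sum_r|w(r)|\sum_{|s|>\ell}\sum_{x\in\Lambda_s}[f(s)^2+2f(r)^2]\nonumber\\
&\le\|w\|_1(KVe^{-\alpha\ell}+2).
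\end{align}
Since $|\langle Y\rangle|\le24Q$, this proves Eq.~\eqref{mean}.

Now expand $\langle Y^\dagger Y\rangle$ over two triples $(x,s,r)$ and $(x',s',r')$, and apply Lemma 2. Each of the 105 pairings has zero, two or four lines that cross between the two groups of four operators.

\emph{No crossing line (9 pairings).} An operator outside $\Lambda$ can find its adjoint only in the other group. All eight sites therefore lie in $\Lambda$, which forces $|s|,|s'|>\ell$. Together, these pairings contribute at most $Q^2$.

\emph{Two crossing lines (72 pairings).} Each group has one internal line, of weight $f(s)$, $f(r)$ or $f(r\pm s)$. At fixed $r$, its sum over $s$ is at most $K$. For the weight $f(r)\le1/V$, this holds because $s$ takes at most $8V$ values. Bound one crossing line by one and use the other to sum over $x'$, which gives a factor $K$. The sums over $s$ and $s'$ give $K^2$, the sum over $x$ gives $V$, and the sums over $r$ and $r'$ give $\|w\|_1^2$. Each pairing contributes at most $K^3V\|w\|_1^2$.

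\emph{Four crossing lines (24 pairings).} Use $|w(r)w(r')|\le[w(r)^2+w(r')^2]/2$. By symmetry, it suffices to treat $w(r)^2$. The primed triple is fixed by the three sites $x'$, $x'+s'$ and $x'+r'$. Each is tied by a line to an unprimed site, so the sum over them is at most $K^3$ after the fourth line is dropped. The unprimed sum gives $V^2\|w\|_2^2$.

Altogether,
\[
\langle Y^2\rangle\le24\big[Q^2+72K^3V\|w\|_1^2+24K^3V^2\|w\|_2^2\big],
\]
which proves Eq.~\eqref{noise}.

\subsection*{Distribution of the condensate number}

We prove Theorem 2. The full window has $\|w\|_1\le8$ and $\|w\|_2^2\le8/V$. With $\ell=R$, Theorem 1 gives $|\langle X-X_R\rangle|\le C$ and $\langle(X-X_R)^2\rangle\le CV$. Furthermore,
\[
\cN-X_R=\frac1V\sum_{|s|\le R}\ \sum_{\substack{x,x'\in\Lambda_s\\|x'-x|<R}}P_s^\dagger(x')P_s(x).
\]
Put $n_R=(2R+1)^3\le C\ln^3V$. This operator has norm at most $n_R^2\le C\sqrt V$, and by Eq.~\eqref{four} its mean has modulus at most $72Kn_R$. This proves Eq.~\eqref{bias} and the first bound in Eq.~\eqref{second}. The second bound follows from Eq.~\eqref{noise} with $\ell=0$, since $\|X_0\|\le8V$.

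For Eq.~\eqref{W2}, we let $X$ act on $\rho^{1/2}$ from the left and $\cN$ from the right, a device familiar from the work of Connes \cite{connes}. If $\Pi$ and $\Pi'$ are their spectral measures, then
\[
\|\Pi(du)\,\rho^{1/2}\,\Pi'(dz)\|_\mathrm{HS}^2
\]
is a joint probability distribution, where HS denotes the Hilbert-Schmidt norm. Its marginals are the distributions of $X$ and $\cN$. Computing the mean of $(u-z)^2$ gives
\begin{align}
W_2&\le\|X\rho^{1/2}-\rho^{1/2}\cN\|_\mathrm{HS}\nonumber\\
&\le\langle(X-\cN)^2\rangle^{1/2}+\|[\cN,\rho^{1/2}]\|_\mathrm{HS}.\label{couple}
\end{align}
By the Cauchy-Schwarz inequality applied to $\int_q^p dt/(2\sqrt t)$, we have $(\sqrt p-\sqrt q)^2\le\frac14(p-q)\ln(p/q)$. In the energy eigenbasis this yields
\begin{equation}
\|[\cN,\rho^{1/2}]\|_\mathrm{HS}^2\le\frac1{4T}\langle[\cN,[H,\cN]]\rangle .\label{skew}
\end{equation}

The operator $\cN$ is a sum of even terms, each acting on at most four sites. The norms of the terms that touch a given site add up to at most $4n_R$. Write $H=\sum_Zh_Z$, where each $h_Z$ acts on at most two sites. Then $[h_Z,\cN]$ is a sum of terms on at most six sites, with total norm at most $16n_R\|h_Z\|$. The second commutator multiplies this by at most $48n_R$. The right side of Eq.~\eqref{skew} is thus at most
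\[
\frac{192\,n_R^2}{T}\sum_Z\|h_Z\|\le C'V\ln^6V.
\]
Inserting this in Eq.~\eqref{couple} proves Eq.~\eqref{W2}.

\subsection*{Relation to long-range order}

We prove Theorem 3. Summing Eq.~\eqref{four} gives
\begin{equation}
\sum_{m<|s|\le R}\langle b_s^\dagger b_s\rangle\le24K(Ve^{-\alpha m}+2n_R).\label{tail}
\end{equation}
Each $b_s$ annihilates a pair with a wave function of norm at most one, so $\langle b_s^\dagger b_s\rangle\le\lambda$. This proves Eq.~\eqref{upper}.

For the converse we use spin-reflection positivity \cite{lieb,kubo}. On the product of the two spin Fock spaces,
\[
H=h\otimes1+1\otimes h-|U|\sum_xn_x\otimes n_x,
\]
where $h$ and $n_x$ are real matrices. The Dyson series in $|U|$ writes $e^{-H/T}$ as an integral of operators $G\otimes G$ against a positive measure. Each $G=e^{-\tau_0h}n_{x_1}e^{-\tau_1h}\cdots n_{x_k}e^{-\tau_kh}$ is real. Hence $\langle A\otimes B\rangle$ is a positive semidefinite symmetric form on real matrices.

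Take $A=c^\dagger_{x'}c_x$ and $B=c^\dagger_{y'}c_y$, and put $p(x,x')=\gamma(x,x;x',x')$. Then $0\le p\le1$, and the Cauchy-Schwarz inequality gives
\begin{equation}
|\gamma(x,y;x',y')|^2\le p(x,x')\,p(y,y')\le p(x,x').\label{CS}
\end{equation}
Split $\gamma=\gamma_1+\gamma_2$, where $\gamma_1$ keeps the entries with $|x-y|\le m$ and $|x'-y'|\le m$. Since $\sum_{x,x'}p(x,x')=V\langle b_0^\dagger b_0\rangle\le VN_0$, Eq.~\eqref{CS} gives
\[
\|\gamma_1\|\le\|\gamma_1\|_\mathrm{HS}\le(2m+1)^3\sqrt{VN_0}.
\]
By Lemma 2, the entries of $\gamma_2$ are bounded by 24 times the sum of three kernels. The first is $f(x-y)f(x'-y')$, restricted to the entries of $\gamma_2$. Its Hilbert-Schmidt norm is at most $\sqrt2KVe^{-\alpha m/2}$. The other two are $f(x-x')f(y-y')$ and $f(x-y')f(y-x')$. Their row and column sums, and hence their operator norms, are at most $K^2$. This proves Eq.~\eqref{lower}. The equivalence follows from Eq.~\eqref{bias} on dividing by $V$ and letting first $V\to\infty$ and then $m\to\infty$.

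It remains to prove Eq.~\eqref{Tc}. At a normal temperature, $N_0=o(V)$ by Eq.~\eqref{upper}. Since $\cN\ge0$, Eq.~\eqref{W2} gives $\langle|X|\rangle\le N_0+W_2=o(V)$. By Markov's inequality, the average of $X$ exceeds $\delta V$ with vanishing probability. At $T_*$, Eq.~\eqref{lower} gives $\liminf N_0/V>0$. Let $3\delta$ be at most this value. Equation~\eqref{bias} then gives $\langle X\rangle\ge2\delta V$ for large $V$. By Chebyshev's inequality and $\langle X^2\rangle\le CV^2$, the average falls to $\delta V$ or below with probability at most $C/(M\delta^2)$.

\subsection*{Imperfect detection and fixed atom number}

The proof of Theorem 1 uses only Lemma 2 and the fact that the atoms are in $\Lambda$. It therefore suffices to check that lemma in the first two cases below.

\emph{Efficiency.} If each atom is detected independently with probability $\epsilon_\sigma$, the detected modes are $\sqrt{\epsilon_\sigma}\,c_{x\sigma}+\sqrt{1-\epsilon_\sigma}\,d_{x\sigma}$, with empty modes $d_{x\sigma}$. Expanding a product of them gives at most $2^8$ terms, in which the $d$ operators must pair on equal sites. Lemma 2 holds with a larger constant. Since $X_\ell$ is normally ordered, its mean is multiplied by $\epsilon_\up\epsilon_\dn$.

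\emph{Slow switch-off.} Let $U$ and $v_\sigma$ vary arbitrarily during a time $\tau$, with the atoms kept in $\Lambda$. Let $A$ be a product of at most seven field operators, and evolve it using only the terms within distance $m$ of its support. Duhamel's formula involves $O((m+1)^3)$ boundary bonds, each controlled by Eq.~\eqref{LR}. The error is thus at most $C_\tau e^{-m}$, where $C_\tau$ may also depend on $J\tau$. Apply Lemma 1 to these approximations of $A$ and $B$ with $m=\lfloor D/3\rfloor$. This gives
\[
|\langle A(\tau)B(\tau)\rangle|\le C_\tau[(m+1)^3e^{-D/3\xi}+e^{-m}],
\]
which is at most a constant times $e^{-D/4\xi}$. Lemma 2 and Theorem 1 follow for the final state, with $\xi$ replaced by $4\xi$ and $C$ by $C_\tau$.

\emph{Atom number.} The operators $X$, $\cN$ and $\rho$ conserve both atom numbers. Hence $\|X\rho^{1/2}-\rho^{1/2}\cN\|_\mathrm{HS}^2$ is the grand-canonical average of the same quantity in the canonical ensembles. By Markov's inequality, Eq.~\eqref{W2} holds at fixed atom numbers with an extra factor $q^{-1/2}$, except for a set of atom numbers of total weight at most $q$.

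\end{document}
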